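\documentclass[letterpaper,11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{dfn}{Definition}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\stab}{\mathrm{STAB}}

\title{The local fractional Reed conjecture for large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelly and Postle conjectured that every graph has a random stable set containing each vertex $v$ with probability at least $2/(d(v)+1+\omega(v))$, where $\omega(v)$ is the size of a largest clique containing $v$. We prove that for an absolute constant $\epsilon>0$, every graph has one containing each $v$ with probability at least $\min\{2/(d(v)+1+\omega(v)),\,(1+\epsilon)/(d(v)+1)\}$. This confirms the conjecture, with no error term, whenever $\omega(v)\geq(1-\epsilon)(d(v)+1)$ for all $v$. The proof compares two independent random stable sets of maximum weight.
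\end{abstract}

\section{Introduction}

All graphs here are finite and simple. For a vertex $v$ we write $d(v)$ for its degree, $N[v]$ for its closed neighbourhood, and $\omega(v)$ for the size of a largest clique containing it. Given {\em demands} $f:V(G)\to[0,1]$, an {\em $f$-colouring} of $G$ is a random stable set that contains each vertex $v$ with probability at least $f(v)$. Thus $\chi_f(G)\leq k$ precisely when the constant demand $1/k$ can be met.

Reed's conjecture \cite{reed98} asserts that every graph satisfies $\chi\leq\lceil\frac12(\Delta+1+\omega)\rceil$. In the paper that introduced it, Reed proved it for graphs with $\Delta$ large and $\omega\geq(1-\epsilon)\Delta$, where $\epsilon$ is of order $10^{-8}$. The corresponding bound on the stability number goes back to Fajtlowicz \cite{fajtlowicz}. The fractional relaxation is a theorem of Reed, which McDiarmid strengthened to $\chi_f\leq\max_v\frac12(d(v)+1+\omega(v))$ (see \cite[Chapter 21]{molloyreed}).

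These bounds are governed by the worst vertex of the graph. The Caro--Wei bound \cite{caro,wei} is not, and it has a fractional form: the demands $1/(d(v)+1)$ can always be met \cite{sty,kp}. Kelly and Postle proposed that Reed's bound can be localized in the same way \cite[Conjecture 2.8]{kp}:

\begin{conjecture}\label{con:kp}
Every graph has an $f$-colouring with $f(v)=2/(d(v)+1+\omega(v))$.
\end{conjecture}

Their conjectures for triangle-free and $K_r$-free graphs have since been addressed in \cite{ms} and \cite{ddmns}, but to our knowledge Conjecture \ref{con:kp} is open. They proved it for perfect graphs, and for graphs with $\omega(v)\leq d(v)^c$ for all $v$, where $c>0$ is a small constant \cite{kp}. Abiad, Kumar, and Pragada \cite{akp} proved its consequence $\alpha(G)\geq\sum_v f(v)$, which had been conjectured by Brause et al.\ \cite{brrs}. For large cliques, the closest result is a Brooks-type theorem of Kelly and Postle \cite{kpbrooks}, which allows demands $1/(d(v)+\frac12)$ unless some clique has total demand above $1$. This saves $\frac12$ in the denominator of the Caro--Wei bound. The conjecture predicts a saving of $\frac12(d(v)+1-\omega(v))$.

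We obtain the full predicted saving, up to a fixed proportion of the degree.

\begin{theorem}\label{thm:main}
Let $\epsilon=10^{-8}$. Every graph has an $f$-colouring with
$$f(v)=\min\left\{\frac{2}{d(v)+1+\omega(v)},\ \frac{1+\epsilon}{d(v)+1}\right\}.$$
\end{theorem}

Since $(1+\epsilon)(2-\epsilon)\geq2$, two consequences are immediate. The first is the analogue of Reed's theorem for local demands.

\begin{corollary}
Conjecture \ref{con:kp} holds for every graph in which $\omega(v)\geq(1-\epsilon)(d(v)+1)$ for all $v$.
\end{corollary}

\begin{corollary}\label{cor:save}
Suppose that $0\leq k(v)\leq\frac\epsilon2(d(v)+1)$ and $\omega(v)\leq d(v)+1-2k(v)$ for all $v$. Then $G$ has an $f$-colouring with $f(v)=1/(d(v)+1-k(v))$.
\end{corollary}

No relation between the degrees of different vertices is assumed. We do not prove Conjecture \ref{con:kp} in full: Table \ref{tab:1} shows where it is now known, and our proof does not reach cliques of intermediate size.

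\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
hypothesis & conclusion & source\\
\hline
none & the constant demand $\min_v f(v)$ can be met & \cite{molloyreed}\\
none & $\alpha(G)\geq\sum_v f(v)$ & \cite{akp}\\
\hline
$G$ is perfect & $G$ has an $f$-colouring & \cite{kp}\\
$\omega(v)\leq d(v)^c$ & $G$ has an $f$-colouring & \cite{kp}\\
$\omega(v)\geq(1-\epsilon)(d(v)+1)$ & $G$ has an $f$-colouring & {\bf new}\\
\hline
\end{tabular}
\end{center}
\caption{Results on Conjecture \ref{con:kp}, with $f$ as in the conjecture.}\label{tab:1}
\end{table}

The factor $2$ in Corollary \ref{cor:save} is best possible, by a standard construction. Take a triangle-free graph on $b$ vertices with stability number $o(b)$, and join its complement completely to a clique of size $a$. Every vertex has degree $a+b-o(b)$, and $\omega=a+o(b)$. Give weight $2$ to the vertices of the clique and weight $1$ to the others. Every stable set then has weight at most $2$, so $\chi_f\geq a+b/2$. Notice that the inequality witnessing this has unequal weights. Our proof has to treat such configurations without loss.

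\section{Demands, weights, and optimal stable sets}

Let $\stab(G)$ be the convex hull of the incidence vectors of the stable sets of $G$. Then $G$ has an $f$-colouring if and only if $f\in\stab(G)$; see \cite{dsv,kp} for other formulations. For a function $w$ on $V(G)$ and a vertex set $X$, we write $w(X)=\sum_{v\in X}w(v)$. Given positive weights $w$, a stable set is {\em optimal} if it has maximum weight.

\begin{lemma}\label{lem:dist}
Suppose that $f$ is positive and $G$ has no $f$-colouring. Then there are a nonempty induced subgraph $G'$, positive weights $w$ on $V(G')$, a number $\lambda>1$, and a random optimal stable set $I$ of $G'$ such that $\Pr(v\in I)=f(v)/\lambda$ for all $v\in V(G')$.
\end{lemma}

\begin{proof}
Let $G'$ be a minimal induced subgraph with no $f$-colouring. Let $\lambda>1$ be least such that $f/\lambda\in\stab(G')$. By linear programming duality there is a nonzero $w\geq0$ such that $\sum_v w(v)f(v)/\lambda$ equals the maximum weight of a stable set. The subgraph induced by the support of $w$ has no $f$-colouring, so $w$ is positive by minimality. Write $f/\lambda$ as a convex combination of stable sets. Their average weight is the maximum weight, so each of them is optimal.
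\end{proof}

\subsection{Exchanges}

For an optimal stable set $S$ and a vertex $u$, let $J_S(u)=S\cap N[u]$. If $U$ is a stable set, we may remove the sets $J_S(u)$, $u\in U$, from $S$ and insert $U$. Hence
\begin{equation}\label{eq:ex}
w(U)\leq w\Big(\bigcup_{u\in U}J_S(u)\Big).
\end{equation}
In particular $w(u)\leq w(J_S(u))$, so $J_S(u)$ is nonempty. We call $u$ {\em tight} for $S$ if $w(u)=w(J_S(u))$. Applying (\ref{eq:ex}) to a pair of vertices gives
\begin{equation}\label{eq:tight}
w(u)\leq w\big(J_S(u)\setminus J_S(y)\big)\qquad\text{whenever $y$ is tight for $S$ and $u\notin N[y]$.}
\end{equation}
These are weighted forms of the exchange argument behind the bounds of Fajtlowicz and Reed.

\section{The general approach}

By Lemma \ref{lem:dist}, our task reduces to the following statement, in which degrees no longer appear.

\begin{theorem}\label{thm:key}
Let $G$ be a nonempty graph with positive weights $w$. Let $I$ be a random optimal stable set such that $p(v):=\Pr(v\in I)$ is positive for all $v$. Then there is no positive function $h$ on $V(G)$ such that, for every vertex $v$ and every clique $K$ containing $v$,
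\begin{align}
\sum_{u\in N[v]}p(u)h(u)+\sum_{u\in K}p(u)h(u)&<2h(v),\label{eq:one}\\
\sum_{u\in N[v]}p(u)h(u)&<(1+\epsilon)h(v).\label{eq:two}
\end{align}
\end{theorem}

Until the last section we fix $G$, $w$, $I$ and $p$ as in this theorem, and suppose that such an $h$ exists. We reach a contradiction in three steps.
\begin{enumerate}
\item Find the cliques that $I$ almost always meets, and group each with certain vertices of half its weight to form a {\em cluster}. Call the remaining vertices {\em loose}.
\item Add up (\ref{eq:one}) over the clusters and (\ref{eq:two}) over the loose vertices, with multipliers that let us eliminate $h$. Each cluster contributes a deficit, which vanishes if $I$ always fills the cluster.
\item Use the optimality of $I$ to charge these deficits to outside neighbours. Then show that the loose vertices can afford both these charges and the $\epsilon$ in (\ref{eq:two}).
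\end{enumerate}
The separate treatment of near-cliques, with nonadjacent vertices inside them acting in pairs, follows Reed \cite{reed98}. Passing to a symmetric quadratic form in Step 2 is in the spirit of the Motzkin--Straus argument of \cite{akp}. The last part of Step 3 is a case analysis, which we postpone to Section \ref{sec:loose}.

Throughout we use the constants
$$\tau=\tfrac1{200},\qquad \delta=10^{-4},\qquad \beta=\frac1{1-\delta}.$$

\section{Cores and clusters}

The {\em excess} of a vertex $u$ is
$$e(u)=p(N[u])-1=\E\big(|J_I(u)|-1\big).$$
Since $J_I(u)$ is nonempty, $\Pr(|J_I(u)|\geq2)\leq e(u)$. We call $u$ {\em calm} if $e(u)\leq\tau$, and {\em complete} to a set $C$ if $C\subseteq N[u]$.

\begin{dfn}
A {\em block} is a clique $C$ of calm vertices, all of the same weight $W_C$, with $p(C)\geq1-\delta$. A {\em core} is an inclusion-maximal block. A {\em satellite} of a core $C$ is a vertex $r$ that is complete to $C$ and has $w(r)=W_C/2$ and $e(r)\leq0.3$. We denote the set of satellites by $H_C$, and call $C\cup H_C$ the {\em cluster} of $C$.
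\end{dfn}

\begin{lemma}\label{lem:core}
Let $C$ be a core.
\begin{enumerate}
\item[(a)] If $u$ is complete to $C$, then $p(N[u]\setminus C)\leq e(u)+\delta$. Moreover, with probability at least $1-e(u)-\delta$, the set $J_I(u)$ consists of a single vertex of $C$.
\item[(b)] Every calm vertex of weight $W_C$ that is complete to $C$ lies in $C$.
\item[(c)] The clusters of distinct cores are disjoint.
\item[(d)] $H_C$ contains no stable set of size three.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $I$ meets $C$ with probability $p(C)\geq1-\delta$. Part (b) holds because $C$ is maximal.

For (c), first suppose that cores $C$ and $C'$ share a vertex $x$. Then $W_C=W_{C'}$ and $p(C\cup C')\leq p(N[x])\leq1+\tau$, so $p(C\cap C')\geq1-2\delta-\tau$. Let $y\in C$ and $y'\in C'$ be distinct. With probability at least $1-2\delta-3\tau>0$ we have $J_I(y)=J_I(y')=\{v\}$ for some $v\in C\cap C'$. By (\ref{eq:ex}), $y$ and $y'$ are adjacent. Thus $C\cup C'$ is a block, and $C=C'$. So distinct cores are disjoint. By (a), a vertex $u$ of $C\cup H_C$ has $p(N[u]\setminus C)\leq0.3+\delta$, so it is complete to no other core. This proves (c).

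For (d), take three satellites. With probability at least $1-\delta-0.9>0$, all three have $J_I(\cdot)=\{v\}$ for the same $v\in C$. Their total weight is $\frac32W_C$, so by (\ref{eq:ex}) they do not form a stable set.
\end{proof}

A vertex in a cluster is a {\em member}. Every other vertex is {\em loose}, and $L$ denotes the set of loose vertices. A stable set contains either at most one vertex of $C$ and none of $H_C$, or at most two of $H_C$ and none of $C$. Therefore
\begin{equation}\label{eq:z}
z_C:=p(C)+\tfrac12p(H_C)\leq1,\qquad\text{and so}\qquad p(H_C)\leq2\delta.
\end{equation}
A {\em foreign core neighbour} of $u$ is a neighbour lying in a core whose cluster does not contain $u$. Let $\varphi(u)$ be the sum of $p$ over these neighbours.

\section{Averaging the constraints}

\subsection{Choosing the cliques}

For each core $C$, fix a possibly empty clique $Q_C\subseteq H_C$ with $p(Q_C)$ maximum. Given an optimal set $S$, let $K_C(S)$ consist of $C$ together with all vertices $u\notin C$ that are complete to $C$ and satisfy one of the following:
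\begin{itemize}
\item $w(u)-w(J_S(u)\setminus C)>W_C/2$;
\item $u\in Q_C$ and $J_S(u)\subseteq C$.
\end{itemize}
We claim that $K_C(S)$ is a clique. Suppose that $u,u'\in K_C(S)\setminus C$ are distinct and nonadjacent. They are not both in $Q_C$, so
$$w(u)+w(u')>W_C+w(J_S(u)\setminus C)+w(J_S(u')\setminus C)\geq w(J_S(u)\cup J_S(u')),$$
contrary to (\ref{eq:ex}). Put $\kappa_C(u)=\Pr(u\in K_C(I))$. Then $\kappa_C=1$ on $C$, and $\kappa_C\geq0.69$ on $Q_C$ by Lemma \ref{lem:core}(a).

\subsection{Eliminating $h$}

For a loose vertex $u$ and $v\in N[u]$, define
$$g(u,v)=\begin{cases}2.82+1.18\,\kappa_C(u)&\text{if $v$ lies in a core $C$,}\\2&\text{otherwise.}\end{cases}$$
For a member $u$, let $\mu(u)=1$ if $u$ lies in a core and $\mu(u)=1.41$ if $u$ is a satellite.

\begin{lemma}\label{lem:sum}
We have
$$\sum_{u\in L}p(u)\Big(\sum_{v\in N[u]}p(v)g(u,v)-2-2\epsilon\Big)+\sum_{u\notin L}p(u)\mu(u)\varphi(u)\ <\ 2\sum_C(1-z_C),$$
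where the last sum is over all cores.
\end{lemma}

\begin{proof}
For each vertex $v$ we derive an inequality $\sum_{u\in N[v]}A_v(u)p(u)h(u)<B_vh(v)$, as follows.
\begin{itemize}
\item If $v$ is loose, we double (\ref{eq:two}). Then $A_v(u)=2$ and $B_v=2+2\epsilon$.
\item If $v$ lies in a core $C$, we average (\ref{eq:one}) over $K=K_C(I)$. Then $A_v(u)=1+\kappa_C(u)$ and $B_v=2$.
\item If $v\in H_C$, we halve (\ref{eq:one}) for $K=C\cup\{v\}$ and discard the second copy of the term $u=v$. Then $A_v(u)=1$ for $u\in C$, $A_v(u)=\frac12$ for $u\notin C$, and $B_v=1$.
\end{itemize}
Multiply the inequality for $v$ by $p(v)/h(v)$ and sum over $v$. By the AM--GM inequality,
$$A_v(u)\frac{h(u)}{h(v)}+A_u(v)\frac{h(v)}{h(u)}\geq2\sqrt{A_v(u)A_u(v)}.$$
Therefore
\begin{equation}\label{eq:sym}
\sum_v\sum_{u\in N[v]}p(u)p(v)\sqrt{A_v(u)A_u(v)}\ <\ \sum_vp(v)B_v.
\end{equation}
We now sort the ordered pairs $(u,v)$ on the left.

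First take the pairs inside the cluster of a core $C$. Write $c=p(C)$, $b=p(H_C)$ and $q=p(Q_C)$. The pairs inside $C$ contribute $2c^2$. The pairs between $C$ and $H_C$ contribute at least $2c(b+0.3q)$, since $\sqrt{1.69}=1.3$. By Lemma \ref{lem:core}(d), the non-neighbours in $H_C$ of any satellite form a clique, so the pairs inside $H_C$ contribute at least $\frac12b(b-q)$. As $0.6c\geq\frac12b$, the total is at least $2c^2+2cb+\frac12b^2=2z_C^2$. The cluster contributes $2c+b=2z_C$ to the right side of (\ref{eq:sym}), and $2z_C-2z_C^2\leq2(1-z_C)$.

The other pairs have the following coefficients of $p(u)p(v)$.
\begin{itemize}
\item An ordered pair of loose vertices, possibly equal, has coefficient $2$.
\item A loose vertex and a satellite have coefficient $2$, counting both orders.
\item A loose vertex $u$ and a vertex of a core $C$ have coefficient $2\sqrt{2(1+\kappa_C(u))}$, counting both orders. By concavity this is at least $2.82+1.18\kappa_C(u)$.
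\item An ordered pair of vertices from distinct cores has coefficient at least $1$.
\item A satellite and a foreign core neighbour have coefficient at least $\sqrt2>1.41$, counting both orders.
\end{itemize}
We discard the pairs of satellites from distinct clusters, and the lemma follows.
\end{proof}

\section{Paying for the clusters}

Let $S$ be optimal. A core $C$ is {\em free} for $S$ if the set of its vertices that are tight for $S$ has $p$-value greater than $\frac15$. Otherwise it is {\em stuck}. We apply the same words to the members of its cluster.

\subsection{Offers}

Let $x$ be a vertex of a core $C$. Each $u\in J_S(x)$ makes an {\em offer} $o_S(u,x)$ to $x$, according to these rules.
\begin{itemize}
\item A vertex of $C$ offers $2$, and a vertex of $H_C$ offers $1$.
\item A member of another cluster offers $\frac34$ if it is free and $2$ if it is stuck.
\item A loose vertex $u$ offers $2$ if $J_S(x)=\{u\}$. Otherwise it offers $\frac34$, $1$ or $\frac54$, according as $w(u)$ is less than, equal to, or greater than $W_C/2$.
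\end{itemize}

\begin{lemma}\label{lem:offers}
The offers to $x$ total at least $2$. If $x$ is not tight for $S$, they total at least $2+n/4$, where $n=|S\cap(C\cup H_C)|$.
\end{lemma}

\begin{proof}
Write $J=J_S(x)$. Note that $J$ contains $S\cap(C\cup H_C)$, and that every offer is at least $\frac34$. If $S$ meets $C$, then $n=1$ and one offer equals $2$. There is a second offer unless $x$ is tight, so we are done. Hence we may assume that $S\cap C=\emptyset$. If $|J|\geq3$, the offers total at least $\frac94+\frac n4$. So assume that $|J|\leq2$.

Let $F$ be the set of free members of other clusters that lie in $J$. We claim that $w(J\setminus F)\geq W_C$. At most two clusters meet $F$. From the core of each, choose a tight vertex $y_i$ so that $x$ and the $y_i$ are pairwise nonadjacent. This is possible by Lemma \ref{lem:core}(a), because $2(\tau+\delta)<\frac15$. The sets $J_S(y_i)$ cover $F$, so (\ref{eq:ex}) gives
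$$W_C+\sum_iw(y_i)\leq w(J\setminus F)+\sum_iw(J_S(y_i)).$$
The claim follows because each $y_i$ is tight.

Every $u\in J\setminus F$ offers at least $1$ if $w(u)=W_C/2$, and at least $\frac54$ if $w(u)>W_C/2$. If $F\neq\emptyset$, then $J\setminus F$ is a single vertex of weight at least $W_C$. So $n=0$, and the total is at least $\frac34+\frac54$. If $F=\emptyset$ and $|J|=1$, then again $n=0$, and the only offer is $2$.

Finally suppose that $F=\emptyset$ and $|J|=2$. Since $w(J)\geq W_C$, the total is at least $2$. If $n\geq1$ and $x$ is not tight, then $J$ consists of a satellite of $C$ and a vertex of weight greater than $W_C/2$. So $n=1$, and the total is at least $\frac94$.
\end{proof}

\subsection{Reducing to the loose vertices}

For $v\in S$, define the {\em gift} $\gamma_S(v)$ to be $2$ if $v$ is a stuck core vertex, $\frac12$ if $v$ is a stuck satellite, and $0$ otherwise.

Let $I'$ be an independent copy of $I$. For a loose vertex $u\in I$ and a vertex $v\in J_{I'}(u)$, put
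$$t(u,v)=\gamma_{I'}(v)+\begin{cases}2.82+1.18\cdot\1[u\in K_C(I')]-o_I(u,v)&\text{if $v$ lies in a core $C$,}\\2&\text{otherwise,}\end{cases}$$
and let
$$Y(u)=\sum_{v\in J_{I'}(u)}t(u,v)-2.$$

\begin{lemma}\label{lem:reduce}
We have $\ \sum_{u\in L}p(u)\big(\E(Y(u)\mid u\in I)-4\delta\varphi(u)-2\epsilon\big)<0$.
\end{lemma}

\begin{proof}
For $u\in I$, let $P(u)=\sum_xp(x)o_I(u,x)$, summed over the foreign core neighbours $x$ of $u$.

Fix a core $C$, multiply the bound of Lemma \ref{lem:offers} by $p(x)$, and sum over $x\in C$. If $C$ is stuck, its non-tight vertices have $p$-value at least $\frac45-\delta$. Hence the weighted offers total at least $2p(C)$, plus $0.19$ for each stuck member of this cluster in $I$. The offers made from within the cluster contribute $2z_Cp(C)$ in expectation. Since $\beta\geq1$ and $\beta p(C)\geq1$, summing over the cores gives
\begin{equation}\label{eq:pay}
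2\sum_C(1-z_C)\leq\E\sum_{u\in I}\Big(\beta P(u)-0.19\cdot\1[u\text{ is a stuck member}]\Big).
\end{equation}

We claim that every member $u\in I$ satisfies
\begin{equation}\label{eq:member}
\mu(u)\varphi(u)-\beta P(u)+0.19\cdot\1[u\text{ is stuck}]\ \geq\ \gamma_I(u)\,\psi(u),
\end{equation}
where $\psi(u)=p(N[u]\cap L)$. If $u$ is free, this holds because $P(u)=\frac34\varphi(u)$. If $u$ is stuck, then $P(u)=2\varphi(u)$, and we use Lemma \ref{lem:core}(a). For a core vertex it gives
$$(2\beta-1)\varphi(u)+2\psi(u)\leq2(\tau+\delta)<0.19,$$
and for a satellite it gives
$$(2\beta-1.41)\varphi(u)+\tfrac12\psi(u)\leq0.6(0.3+\delta)<0.19.$$
This proves (\ref{eq:member}). Summing its right side over the members in $I$ and taking expectations gives $\sum_{u\in L}p(u)\,\E\sum_{v\in J_{I'}(u)}\gamma_{I'}(v)$.

Combining Lemma \ref{lem:sum} with (\ref{eq:pay}) and (\ref{eq:member}), we obtain
$$\sum_{u\in L}p(u)\Big(\sum_{v\in N[u]}p(v)g(u,v)+\E\sum_{v\in J_{I'}(u)}\gamma_{I'}(v)-\beta\,\E(P(u)\mid u\in I)-2-2\epsilon\Big)<0.$$
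Apart from $-2\epsilon$, the bracket differs from $\E(Y(u)\mid u\in I)$ in two ways. First, the offers are multiplied by $\beta$, which costs at most $2(\beta-1)\varphi(u)$. Second, a core $C$ to which $u$ is complete contributes $1.18\kappa_C(u)p(C)$ to the bracket, whereas the corresponding term of $Y(u)$ has expectation at most $1.18\kappa_C(u)$. As $1-p(C)\leq(\beta-1)p(C)$, this costs at most $1.18(\beta-1)\varphi(u)$ over all cores. The lemma follows since $3.18(\beta-1)<4\delta$.
\end{proof}

\section{Proving the main result}

For a loose vertex $u\in I$ we define two events.
\begin{itemize}
\item $E_1(u)$: we have $J_{I'}(u)=\{v\}$, where $v$ is a core vertex or a satellite that is stuck for $I'$. The core vertex may be free or stuck.
\item $E_2(u)$: we have $J_{I'}(u)=\{v\}$, where $v$ is loose, and either $v$ is not calm or $|J_I(v)|\geq2$.
\end{itemize}
We prove the following lemma in the next section.

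\begin{lemma}\label{lem:loose}
Let $u$ be loose, and condition on $u\in I$.
\begin{enumerate}
\item[(i)] We have $\E Y(u)\geq e(u)/6$.
\item[(ii)] If $u$ is calm, then $\E Y(u)\geq0.23\,e(u)+0.07\Pr(E_1(u))$.
\item[(iii)] If $u$ is calm, then $e(u)+\Pr(E_1(u))+\Pr(E_2(u))\geq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:key}]
For a loose vertex $v$, let $\sigma(v)=2e(v)$ if $v$ is calm and $\sigma(v)=1+e(v)$ otherwise. Count the pairs $u\in I$, $v\in I'$ that witness an event $E_2(u)$. A given $v\in I'$ lies in at most $|J_I(v)|$ such pairs. If $v$ is calm, it lies in none unless $|J_I(v)|\geq2$, and then $|J_I(v)|\leq2(|J_I(v)|-1)$. Hence
$$\sum_{u\in L}p(u)\Pr(E_2(u)\mid u\in I)\leq\sum_{v\in L}p(v)\sigma(v).$$
To contradict Lemma \ref{lem:reduce}, it therefore suffices to show that for every loose $u$, conditional on $u\in I$,
$$R(u):=\E Y(u)-4\delta\varphi(u)-2\epsilon+3\delta\Pr(E_2(u))-3\delta\sigma(u)\geq0.$$

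If $u$ is not calm, then each of $1$, $\varphi(u)$ and $\sigma(u)$ is at most $1+e(u)\leq201e(u)$. By Lemma \ref{lem:loose}(i),
$$R(u)\geq\big(\tfrac16-201(7\delta+2\epsilon)\big)e(u)\geq0.$$

Suppose that $u$ is calm. Since $\varphi(u)$ is the expected number of core vertices in $J_{I'}(u)$, we have $\varphi(u)\leq2e(u)+\Pr(E_1(u))$. By Lemma \ref{lem:loose}(ii) and (iii),
\begin{align*}
R(u)&\geq(0.23-14\delta)e(u)+(0.07-4\delta)\Pr(E_1(u))+3\delta\Pr(E_2(u))-2\epsilon\\
&\geq3\delta^2-2\epsilon>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a graph has no $f$-colouring. Take $G'$, $w$, $\lambda$ and $I$ from Lemma \ref{lem:dist}, and put $h=1/f$. Then $p(u)h(u)=1/\lambda<1$ for every vertex $u$ of $G'$. In $G'$, the left side of (\ref{eq:one}) is therefore less than $d(v)+1+\omega(v)\leq2h(v)$. The left side of (\ref{eq:two}) is less than $d(v)+1\leq(1+\epsilon)h(v)$. Here $d(v)$ and $\omega(v)$ refer to the original graph. This contradicts Theorem \ref{thm:key}.
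\end{proof}

\section{The loose vertices}\label{sec:loose}

It remains to prove Lemma \ref{lem:loose}. Fix a loose vertex $u$ and a value $S$ of $I$ containing $u$. We prove all three bounds conditional on $I=S$, so the only randomness is in $I'$. The words tight, free and stuck now refer to $I'$. Write
$$J=J_{I'}(u),\qquad k=|J|,\qquad e=e(u)=\E(k-1),\qquad Y=Y(u).$$

No offer exceeds $2$, so $t(u,v)\geq0.82$ for all $v\in J$, and
\begin{equation}\label{eq:crude}
Y\geq0.82k-2.
\end{equation}
If $v$ lies in a core $C$ and $w(u)<W_C$, then $J_S(v)\neq\{u\}$ by (\ref{eq:ex}). In that case $o_S(u,v)\leq\frac54$, and its value is determined by comparing $w(u)$ with $W_C/2$.

We first dispose of the case in which $u$ is complete to a core $C$ with $w(u)=W_C/2$. As $u$ is not a satellite, $e>0.3$, so only (i) needs proof. With probability at least $1-\delta$ the set $J$ contains a vertex $v\in C$, and then $t(u,v)\geq1.82$. Thus
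$$\E Y\geq0.82(1+e)-2+(1-\delta)=0.82e-0.18-\delta\geq e/6.$$
From now on we assume that there is no such core.

\subsection{Parts (i) and (ii)}

Call a core $C$ {\em wide} if $u$ is not complete to $C$ but $p(C\cap N[u])>\frac15$. In each wide core fix a non-neighbour $y_C$ of $u$. Let $X$ be the event that $|J_{I'}(y_C)|\geq2$ for some wide core $C$.

\begin{claim}\label{clm:wide}
We have $\Pr(X)\leq0.052e$. If $u$ is calm, there are no wide cores.
\end{claim}

\begin{proof}
Let $C$ be wide. With probability at least $\frac15-\tau$, the set $J$ contains a vertex $v\in C$ and $J_{I'}(y_C)=\{v\}$. Then $y_C$ is tight, so $k\geq2$ by (\ref{eq:tight}). Since $\E(k\cdot\1[k\geq2])\leq2e$, the number of wide cores is at most $2e/(\frac15-\tau)$. This is less than $1$ if $u$ is calm. Each wide core contributes at most $\tau$ to $\Pr(X)$, and $2\tau/(\frac15-\tau)<0.052$.
\end{proof}

\begin{claim}\label{clm:complete}
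Suppose that $X$ does not occur, that $v\in J$ lies in a free core $C$, and that $w(u)>w(J\setminus\{v\})$. Then $u$ is complete to $C$.
\end{claim}

\begin{proof}
By (\ref{eq:tight}), every tight vertex of $C$ is adjacent to $u$. As $C$ is free, $p(C\cap N[u])>\frac15$. If $u$ is not complete to $C$, then $C$ is wide and $J_{I'}(y_C)=\{v\}$. So $y_C$ is tight, although it is not adjacent to $u$. This is a contradiction.
\end{proof}

\begin{claim}\label{clm:cases}
If $X$ does not occur, then $Y\geq0.23(k-1)$. If in addition $u$ is calm and $E_1(u)$ occurs, then $Y\geq0.07$.
\end{claim}

\begin{proof}
For $k\geq3$ this follows from (\ref{eq:crude}). Two cases remain.

\vspace{.5em}\noindent{\bf Case 1:} $J=\{v,v'\}$ with $v\neq v'$.

\noindent We have $t(u,v)\geq1.57$ unless $v$ is a core vertex with $J_S(v)=\{u\}$, and likewise for $v'$. Thus $Y\geq1.57+0.82-2=0.39$ unless both $v$ and $v'$ are of this kind.

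Suppose that both are, and let $C$ be the core containing $v$. Applying (\ref{eq:ex}) to $S$ and the stable set $\{v,v'\}$ gives $w(u)\geq W_C+w(v')$. If $C$ is stuck, then $\gamma_{I'}(v)=2$. If $C$ is free, then $u$ is complete to $C$ by Claim \ref{clm:complete}, and so $u\in K_C(I')$. In both situations $t(u,v)\geq2$, and hence $Y\geq0.82$.

\vspace{.5em}\noindent{\bf Case 2:} $J=\{v\}$.

\noindent If $v$ is not a core vertex, then $Y=\gamma_{I'}(v)\geq0$, and this equals $\frac12$ when $v$ is a stuck satellite. If $v$ lies in a stuck core, then $Y\geq0.82$.

So let $v$ lie in a free core $C$. By Claim \ref{clm:complete}, $u$ is complete to $C$. We have $w(u)\leq W_C$ by (\ref{eq:ex}), and $w(u)\neq W_C/2$ by assumption.
\begin{itemize}
\item If $w(u)<W_C/2$, then $Y\geq2.82-0.75-2=0.07$.
\item If $W_C/2<w(u)<W_C$, then $u\in K_C(I')$, and $Y\geq4-1.25-2=0.75$.
\item If $w(u)=W_C$, then $u\in K_C(I')$, and $Y\geq4-2-2=0$. Here $u$ is not calm, by Lemma \ref{lem:core}(b).
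\end{itemize}
This proves the claim.
\end{proof}

When $X$ occurs, (\ref{eq:crude}) gives $Y\geq0.23(k-1)-1.18$. By Claims \ref{clm:wide} and \ref{clm:cases},
$$\E Y\geq(0.23-1.18\cdot0.052)\,e\geq e/6,$$
which is (i). If $u$ is calm, then $X$ never occurs. Since $k=1$ on $E_1(u)$, Claim \ref{clm:cases} gives (ii).

\subsection{Part (iii)}

Let $u$ be calm. Suppose first that, with positive probability, $J=\{v\}$ for a free satellite $v$ of some core $C$. In such an outcome $v\in J_{I'}(y)$ for every $y\in C$. By (\ref{eq:tight}), every tight vertex of $C$ is then adjacent to $u$, so $p(C\cap N[u])>\frac15$. There are no wide cores, so $u$ is complete to $C$. Lemma \ref{lem:core}(a) now gives $\Pr(E_1(u))\geq1-\tau-\delta$, and we are done.

We may therefore assume that this does not happen. Let $Z$ be the set of calm vertices $v$ with $J_S(v)=\{u\}$ and $w(v)=w(u)$. It contains $u$, and it is a clique by (\ref{eq:ex}). Since $u$ lies in no core, $Z$ is not a block, and so $p(Z)<1-\delta$.

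Suppose that $k=1$ and that neither $E_1(u)$ nor $E_2(u)$ occurs. Then $J=\{v\}$ for a calm loose vertex $v$ with $J_S(v)=\{u\}$. Applying (\ref{eq:ex}) to both $S$ and $I'$ shows that $w(v)=w(u)$, so $I'$ meets $Z$. Consequently
$$\Pr(k\geq2)+\Pr(E_1(u))+\Pr(E_2(u))\geq1-p(Z)>\delta.$$
As $\Pr(k\geq2)\leq e$, this proves (iii), and completes the proof of Lemma \ref{lem:loose}.\qed

\section{Future directions}

We have not tried to optimize $\epsilon$, but new ideas are needed to make it large. The argument treats only near-cliques exactly, whereas Conjecture \ref{con:kp} is also tight for $C_5$ and its clique blow-ups.

The full conjecture would follow if Theorem \ref{thm:key} held without (\ref{eq:two}). This is easy when adjacent weights are close.

\begin{proposition}
In the setting of Theorem \ref{thm:key}, suppose that $w(v)<2w(u)$ for all adjacent $u$ and $v$. Then no positive function $h$ satisfies (\ref{eq:one}) for all $v$ and $K$.
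\end{proposition}

\begin{proof}
Suppose that $h$ does, and let $m(u)=p(u)h(u)$. For $v\in I$, the set $K_v=\{u: J_I(u)=\{v\}\}$ contains $v$, and it is a clique by (\ref{eq:ex}). Every vertex lies in at least two of the sets $N[v]$ and $K_v$ with $v\in I$, counted with multiplicity. So (\ref{eq:one}) gives $2m(V(G))<2h(I)$ for every value of $I$. But $\E h(I)=m(V(G))$, a contradiction.
\end{proof}

The remaining difficulty thus comes from edges whose ends differ in weight by a factor of at least two. Satellites deal with such edges near a large clique. A natural next step is to prove Theorem \ref{thm:main} with $\epsilon=\frac15$, the value at which $C_5$ enters its range.

\end{document}
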